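\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\calP}{\mathcal P}
\newcommand{\ridge}{\mathcal R_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\d}{\,\mathrm d}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{The $p$-Laplacian Eigenvalue Problem as $p\to\infty$: Sharp Asymptotics, Selection of Calibrations, and Moment Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
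\maketitle

\begin{abstract}
As $p\to\infty$, the first Dirichlet eigenvalue problem of the $p$-Laplacian degenerates to an optimal transport problem with many solutions. We determine which solution is selected, for every bounded domain with a single incenter whose limiting $p$-harmonic measure surrounds that point. The $p$-th power of the eigenfunction concentrates at scale $1/p$ with a log-concave profile. This profile is the unique solution of a variational problem, and its moment measure is the limiting boundary flux. The same problem gives an asymptotic equivalent of the eigenvalue. For $C^2$ domains we compute all of its data from the geometry of the boundary. For example, the eigenvalue of $(-1,1)^n$ is asymptotic to $e^{-(n-1)/2}p^{(n+1)/2}/(n-1)!$. We also find the exact order of the eigenvalue for all convex polytopes and, more generally, for convex domains with nondegenerate contact. Finally, we construct a smooth uniformly convex planar domain on which the fluxes do not converge.
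\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and Main Contributions}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain and let
\[
\lambda_p=\min_{u\in W^{1,p}_0(\Omega)\setminus\{0\}}\frac{\|\nabla u\|_{L^p}}{\|u\|_{L^p}} .
\]
We write $u_p$ for the positive minimizer with $\max u_p=1$. It solves $-\Delta_pu_p=\lambda_p^pu_p^{p-1}$. Juutinen, Lindqvist and Manfredi \cite{JLM} proved that $\lambda_p\to1/r_\Omega$, where the inradius $r_\Omega$ is the maximum of $d_\Omega=\operatorname{dist}(\cdot,\partial\Omega)$. The maximum points of $d_\Omega$ are called incenters, and they form the high ridge $\ridge$.

In terms of the dual variables
\begin{equation}\label{eq:dual}
\mu_p=\frac{u_p^{p-1}}{\int u_p^{p-1}},\qquad
\sigma_p=\frac{|\nabla u_p|^{p-2}\nabla u_p}{\lambda_p^p\int u_p^{p-1}},
\end{equation}
the equation reads $-\div\sigma_p=\mu_p$. Champion, De Pascale and Jimenez \cite{CDJ} showed that subsequential limits of $(\mu_p,\sigma_p)$ solve an optimal transport problem. Bungert and Korolev \cite{BK} proved that every minimizer of the $L^\infty$ Rayleigh quotient satisfies an equation of this type, and called the vector measure in it a \emph{calibration}.

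The limiting problem is very degenerate. Mass may be placed anywhere on $\ridge$ and sent to $\partial\Omega$ along any shortest segments. In the outlook of \cite{BK} it is anticipated that $(\mu_p,\sigma_p)$ converges and that the limit is singled out by a minimality property, possibly of its support. The behaviour of the eigenvalue $\lambda_p^p$ is also poorly understood. For convex domains with $r_\Omega=1$, the bounds known to us are of the form $cp\le\lambda_p^p\le Cp^n$, see \cite{BD,Ka}. This leads to two questions.
\begin{enumerate}
\item Do the fluxes $\sigma_p$ converge, and which calibration do they select?
\item What is the asymptotic behaviour of $\lambda_p^p$?
\end{enumerate}
It turns out that one variational problem governs both. Our \textbf{main contributions} are as follows.
\begin{itemize}
\item For every bounded domain with a single incenter, we relate $\lambda_p^p$ to the $p$-capacity and the $p$-harmonic measure of that point. If the limit of this measure surrounds the incenter, we obtain an asymptotic equivalent of $\lambda_p^p$, the concentration profile of $\mu_p$, and the limit of $\sigma_p$ (Theorem~\ref{thm:main}). No boundary regularity is assumed.
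\item We compute the asymptotics of the capacity and of the $p$-harmonic measure at an incenter of any $C^2$ domain (Theorem~\ref{thm:curvature}).
\item For nondegenerate contact points which surround the incenter, we deduce convergence of the whole family and explicit constants. If there are finitely many such incenters, we obtain a rule for selecting among them (Corollary~\ref{cor:select}).
\item For all convex polytopes, and all convex domains with nondegenerate contact, we prove
\[
r_\Omega\lambda_p=1+\frac{d+1}{2}\,\frac{\log p}{p}+O\Big(\frac1p\Big),
\]
where $d\in\{1,\dots,n\}$ is read off from the contact points (Theorem~\ref{thm:rate}).
\item We show that $\sigma_p$ can fail to converge on a smooth uniformly convex planar domain (Theorem~\ref{thm:counter}).
\end{itemize}

The remainder of this section introduces the objects in the statements. Section~\ref{sec:main} states the main results and proves the general one. Section~\ref{sec:curv} treats $C^2$ boundaries and Section~\ref{sec:convex} treats convex domains. Section~\ref{sec:outlook} lists the cases that remain open.

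\subsection{Fluxes and Boundary Measures}

We normalize $r_\Omega=1$ and $0\in\ridge$. Then $B_1\subset\Omega$, and we call
\[
K=\partial\Omega\cap\Sph
\]
the \emph{contact set}. We write $\hat x=x/|x|$. Throughout, $p\ge2n$ and $q=p/(p-1)$. Positive constants $c,C$ do not depend on $p$. The symbol $\wto$ denotes weak$^*$ convergence of measures on $\overline\Omega$, and $\calP$ denotes probability measures. Functions in $W_0^{1,p}(\Omega)$ are continuous, and they and their fluxes are extended by zero.

The capacity of the origin is
\[
a_p=\min\Big\{\int_\Omega|\nabla v|^p\d x: v\in W^{1,p}_0(\Omega),\ v(0)=1\Big\}.
\]
Its minimizer $U_p\ge0$ is a multiple of the Green function. The flux $\xi_p=|\nabla U_p|^{p-2}\nabla U_p/a_p$ satisfies $-\div\xi_p=\delta_0$ in $\Omega$.

\begin{lemma}[Boundary measures]\label{lem:flux}
There are $\rho_p,\omega_p\in\calP(\partial\Omega)$ such that
\[
-\div\sigma_p=\mu_p-\rho_p,\qquad -\div\xi_p=\delta_0-\omega_p\qquad\text{in }\R^n.
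\]
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be smooth. Test the equation with $\varphi\min(u_p/\eps,1)$, drop a nonnegative term, and let $\eps\to0$. This gives $\int\sigma_p\cdot\nabla\varphi\le\int\varphi\d\mu_p$. Hence $\mu_p+\div\sigma_p$ is a nonnegative measure on $\partial\Omega$, and $\varphi=1$ shows that its mass is one. The proof for $\xi_p$ is the same.
\end{proof}

We call $\omega_p$ the \emph{$p$-harmonic measure}. All fields below belong to $L^q$, so identities of this kind can be tested with any function in $W^{1,p}_{\rm loc}(\R^n)$, by mollification.

For $\rho\in\calP(K)$, the transport density from $\delta_0$ to $\rho$ is the measure $\tau[\rho]$ given by
\[
\int\zeta\d\tau[\rho]=\int_K\int_0^1\zeta(t\nu)\d t\d\rho(\nu).
\]
For every $\rho\in\calP(K)$ the field $-\hat x\,\tau[\rho]$ is a calibration, in the sense of \cite{BK}, of every minimizer of the $L^\infty$ quotient with $u(0)=\|u\|_\infty$. The selection problem is to find the right $\rho$.

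\subsection{A Variational Problem for Moment Measures}

Let $\alpha\ne0$ be a finite nonnegative measure on $\Sph$. For $0\le f\in L^1(\alpha)$ put
\[
\psi_f(y)=\esssup_{\nu}\big(\nu\cdot y-\log f(\nu)\big),\qquad y\in\R^n,
\]
where the essential supremum refers to $\alpha$. Either $\psi_f\equiv+\infty$, or $\psi_f$ is convex and $1$-Lipschitz. Define
\begin{equation}\label{eq:V}
V(\alpha)=\sup\Big\{\int_{\R^n}e^{-\psi_f}\d y:\ f\ge0,\ \int f\d\alpha=1\Big\}.
\end{equation}
By homogeneity, $V(t\alpha)=V(\alpha)/t$ and $\int e^{-\psi_f}\le V(\alpha)\int f\d\alpha$.

A set \emph{surrounds} a point if the point lies in the interior of its convex hull. A measure surrounds a point if its support does.

\begin{proposition}[The limit problem]\label{prop:limit}
One has $V(\alpha)<\infty$ if and only if $\alpha$ surrounds the origin. In this case \eqref{eq:V} has a unique maximizer $f$. It is bounded below by a positive constant, and $\psi=\psi_f$ satisfies
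\begin{equation}\label{eq:moment}
(\nabla\psi)_\#\Big(\frac{e^{-\psi}}{V(\alpha)}\d y\Big)=f\alpha .
\end{equation}
\end{proposition}

The left side of \eqref{eq:moment} is the normalized \emph{moment measure} of $\psi$, in the terminology of Cordero-Erausquin and Klartag \cite{CK}.

\begin{proof}
If $\alpha$ does not surround the origin and $f$ is constant, then $\psi_f$ is bounded above on a half-cylinder. Hence $V(\alpha)=\infty$. Now assume that $\alpha$ surrounds the origin.

\emph{Existence.} For $m\in\calP(\Sph)$ let $e_m(y)$ be the largest $\beta\ge0$ with $\beta e^{\nu\cdot y}\alpha(\mathrm d\nu)\le m(\mathrm d\nu)$. Then $e_m=e^{-\psi_f}$, where $f$ is the density of the absolutely continuous part of $m$. Moreover,
\[
e_m(y)\le\Big(\int e^{\nu\cdot y}\d\alpha\Big)^{-1}\le Ce^{-c|y|},
\]
and $m_k\wto m$ implies $\limsup_k e_{m_k}\le e_m$. By Fatou's lemma $\int e_m$ attains a finite maximum. The singular part of a maximizer vanishes by homogeneity. Since $\psi_f(0)<\infty$, the maximizer $f$ has a positive lower bound.

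\emph{Uniqueness.} Let $f_0,f_1$ be maximizers and $f=\sqrt{f_0f_1}$. Then $\psi_f(\frac{y_0+y_1}2)\le\frac12\psi_{f_0}(y_0)+\frac12\psi_{f_1}(y_1)$. The Pr\'ekopa--Leindler inequality gives $\int e^{-\psi_f}\ge V(\alpha)$. Hence $\int\sqrt{f_0f_1}\d\alpha\ge1$, which forces $f_0=f_1$.

\emph{Optimality condition.} After discarding a null set of $\nu$, we have $\nu\cdot y-\log f(\nu)\le\psi(y)$ for all $y$. If equality holds at $y$ up to an error $\eps$, then $\nu$ is an $\eps$-subgradient of $\psi$ at $y$. At a point of differentiability, such $\nu$ tend to $\nabla\psi(y)$ as $\eps\to0$. For continuous $\varphi$ it follows that
\[
\psi_{fe^{s\varphi}}(y)=\psi(y)-s\varphi(\nabla\psi(y))+o(s)\quad\text{for a.e. }y,
\]
and $|\psi_{fe^{s\varphi}}-\psi|\le|s|\|\varphi\|_\infty$. The inequality $\int\exp(-\psi_{fe^{s\varphi}})\le V(\alpha)\int fe^{s\varphi}\d\alpha$ is an equality at $s=0$. Differentiating it there gives \eqref{eq:moment}.
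\end{proof}

\section{Characterization of the Limit}\label{sec:main}

\subsection{Main Results}

The first theorem is proved at the end of Section~\ref{sec:energy}. We show there that every limit of $\omega_p$ is concentrated on $K$, and that $\mu_p\wto\delta_0$ whenever $0$ is the only incenter.

\begin{theorem}[Selection principle]\label{thm:main}
Let $\Omega$ be any bounded domain with $r_\Omega=1$ and $0\in\ridge$. Consider a sequence $p\to\infty$ along which $\mu_p\wto\delta_0$ and $\omega_p\wto\omega$. Then
\begin{equation}\label{eq:main}
\frac{p^na_p}{\lambda_p^p}\longrightarrow V(\omega)\in(0,\infty].
\end{equation}
If $\omega$ surrounds the origin, let $f$ and $\psi$ be given by Proposition~\ref{prop:limit} for $\alpha=\omega$. Then
\[
p^{-n}\mu_p(\cdot/p)\to\frac{e^{-\psi}}{V(\omega)}\ \text{ in }L^1(\R^n),\qquad
\rho_p\wto f\omega,\qquad \sigma_p\wto-\hat x\,\tau[f\omega].
\]
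In particular, the limiting boundary flux is the moment measure of the concentration profile.
\end{theorem}

Next we compute $a_p$ and $\omega$. Suppose that $\partial\Omega$ is a $C^2$ hypersurface near $K$. Near $K$ it is then a radial graph $\{e^{g(\theta)}\theta:\theta\in N\}$. Here $N\subset\Sph$ is a neighbourhood of $K$, and $g\ge0$ is of class $C^2$ on $\overline N$ and vanishes exactly on $K$. At $\nu\in K$ the Hessian of $g$ has the eigenvalues $1-\kappa_j(\nu)$, where $\kappa_j(\nu)\le1$ are the principal curvatures of $\partial\Omega$.

Let
\[
R(s)=e^{s^2/2}\int_s^\infty e^{-x^2/2}\d x=\int_0^\infty e^{-sx-x^2/2}\d x
\]
be the Mills ratio. Since $R'=sR-1$, we have $(sR)'=R''>0$, and $s\mapsto sR(s)$ maps $\R$ bijectively onto $(-\infty,1)$. Define
\begin{equation}\label{eq:gamma}
\gamma(\kappa)=\frac{\sqrt{1-\kappa}}{R(s)}\exp\Big(\frac12\Big(s^2-1-\frac{s}{R(s)}\Big)\Big)\quad\text{if }\kappa=sR(s),\qquad\gamma(1)=\frac1e .
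\end{equation}
The expansion $R(s)=s^{-1}-s^{-3}+O(s^{-5})$ as $s\to\infty$ shows that $\gamma$ is continuous on $(-\infty,1]$. Let $\Gamma$ be any positive continuous function on $\Sph$ which equals $\prod_{j=1}^{n-1}\gamma(\kappa_j)$ on $K$.

\begin{theorem}[Capacity and $p$-harmonic measure]\label{thm:curvature}
Let $\partial\Omega$ be of class $C^2$ near $K$, and put $\alpha_p=\Gamma e^{-pg}\,\mathcal H^{n-1}|_N$. Then, as $p\to\infty$,
\[
\frac{a_p}{\alpha_p(N)}\to1,\qquad\omega_p-\frac{\alpha_p}{\alpha_p(N)}\wto0 .
\]
\end{theorem}

We call the contact \emph{nondegenerate} if $\partial\Omega$ is $C^2$ near $K$ and all $\kappa_j<1$ on $K$. This holds at every incenter of a convex polytope. In the nondegenerate case $K$ is finite, and Laplace's method gives
\begin{equation}\label{eq:alpha}
p^{\frac{n-1}2}\alpha_p\wto\alpha:=\sum_{\nu\in K}\prod_{j=1}^{n-1}G(\kappa_j(\nu))\,\delta_\nu,\qquad G(\kappa)=\gamma(\kappa)\sqrt{\frac{2\pi}{1-\kappa}} .
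\end{equation}
In particular $G(0)=2/\sqrt e$.

\begin{corollary}[Sharp asymptotics and convergence]\label{cor:select}
Let $r_\Omega=1$ and $\ridge=\{z_1,\dots,z_M\}$. Assume that each ball $B_1(z_i)$ has nondegenerate contact and that its contact set surrounds $z_i$. Let $\alpha^i$ be the measure \eqref{eq:alpha} for the domain $\Omega-z_i$. Then
\[
\lambda_p^p\sim\frac{p^{(n+1)/2}}{\max_iV(\alpha^i)},
\]
and $\mu_p$ concentrates on the incenters at which the maximum is attained. If there is only one such incenter, translate it to the origin. Then all conclusions of Theorem~\ref{thm:main} hold for the whole family $p\to\infty$, with $\omega=\alpha/\alpha(K)$.
\end{corollary}

Since $f>0$, the calibration selected in Corollary~\ref{cor:select} charges \emph{every} shortest segment from the selected incenter to the boundary. Its support is therefore the largest one available from that point. The extremal property which distinguishes it is \eqref{eq:V}.

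\begin{example}[Regular polytopes and balls]
If the symmetries of $\Omega$ fix the origin and act transitively on $K$, then $f$ is constant by uniqueness. For a regular polytope with $F$ facets and inradius one, we have $\int\exp(-\max_{\nu\in K}\nu\cdot y)\d y=n!\,|\Omega|$. Hence
\[
\lambda_p^p\sim\frac{F}{n!\,|\Omega|}\Big(\frac2{\sqrt e}\Big)^{n-1}p^{(n+1)/2}.
\]
For the square $(-1,1)^2$ this is $p^{3/2}/\sqrt e$. For the unit ball, $\alpha_p=e^{1-n}\mathcal H^{n-1}$, and Theorems~\ref{thm:main} and~\ref{thm:curvature} give $\lambda_p^p\sim e^{1-n}p^n/(n-1)!$.
\end{example}

\begin{remark}[Relation to previous results]
The existence of subsequential limits of \eqref{eq:dual} and their transport interpretation are due to \cite{CDJ}. Lemma~\ref{lem:radial} below is a variant of that analysis. Point capacities and the limit of their $p$-th roots were studied in \cite{EP,HL,BPZ}. Convergence rates for the related torsion problem were recently obtained in \cite{BBM}. We know of no earlier asymptotic equivalent of $\lambda_p^p$ for a non-radial domain.

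Problem \eqref{eq:V} is a relative of the variational problems for moment measures in \cite{BB,CK}, and the use of Pr\'ekopa's inequality comes from there. In those works the moment measure is prescribed, whereas here it is an unknown. Lemma~\ref{lem:subflow} is a weak form of Smirnov's decomposition of a field into curves \cite{Sm}.
\end{remark}

\subsection{Energy Estimates}\label{sec:energy}

We need Morrey's inequality with a constant that is polynomial in $p$.

\begin{lemma}\label{lem:morrey}
For $v\in W^{1,p}(\R^n)$ one has $|v(x)-v(y)|^p\le Cp^{\frac{n-1}2}|x-y|^{p-n}\int|\nabla v|^p$.
\end{lemma}

\begin{proof}
We may take $v$ smooth and $|x-y|=1$. Average over the paths $x+t(y-x)+\min(t,1-t)z$, where $z\perp y-x$ and $|z|\le p^{-1/2}$. At time $t$ they fill a disc $D_t$ of area $c\,(p^{-1/2}\min(t,1-t))^{n-1}$. H\"older's inequality gives
\[
|v(x)-v(y)|^p\le\Big(1+\frac1p\Big)^{p/2}\Big(\int_0^1|D_t|^{-\frac1{p-1}}\d t\Big)^{p-1}\int|\nabla v|^p ,
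\]
and the middle factor is at most $Cp^{(n-1)/2}$.
\end{proof}

Put $E_p=\int|\nabla u_p|^p=\lambda_p^p\int u_p^p$. Lemma~\ref{lem:morrey} and the test function $(1-|x|)_+$ yield
\begin{equation}\label{eq:apriori}
\begin{gathered}
cp^{-\frac{n-1}2}\le a_p\le C,\qquad\lambda_p^p\le Cp^n,\qquad cp^{-\frac{n-1}2}\le E_p\le Cp^n,\\
u_p^p\le Cp^{\frac{n-1}2}E_p\,d_\Omega^{\,p-n}.
\end{gathered}
\end{equation}
In particular $(\int u_p^p)^{1/p}\to1$. From $u_p\le1$ and H\"older's inequality we get
\begin{equation}\label{eq:powers}
\frac{\int u_p^p}{\int u_p^{p-1}}\to1,\qquad\Big\|\mu_p-\frac{u_p^p}{\int u_p^p}\Big\|_{L^1}\to0 .
\end{equation}
The last bound in \eqref{eq:apriori} now shows that $\mu_p$ concentrates on $\ridge$.

\begin{lemma}[Radial limits]\label{lem:radial}
Let $\eta_p\in L^q(\Omega;\R^n)$ satisfy $-\div\eta_p=m_p-m_p'$ in $\R^n$, where $m_p\in\calP(\Omega)$, $m_p'\in\calP(\partial\Omega)$, $m_p\wto\delta_0$ and $m_p'\wto m'$. Assume that there are functions $w_p\ge0$ with $|\eta_p|\le p^Cw_p^{p-1}$ and $\int w_p|\eta_p|\to1$. Then $m'\in\calP(K)$ and
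\[
\int\big|\eta_p+|\eta_p|\hat x\big|\to0,\qquad\int|w_p-1|\,|\eta_p|\to0,\qquad|\eta_p|\wto\tau[m'].
\]
\end{lemma}

\begin{proof}
On $\{w_p\le1-\eps\}$ the field $\eta_p$ is exponentially small. Hence $\int(1-w_p)_+|\eta_p|\to0$ and $\limsup\int|\eta_p|\le1$. Testing with $|x|$ gives
\[
-\int\eta_p\cdot\hat x=\int|x|\d m_p'-o(1)\ge1-o(1).
\]
So $\int|\eta_p|\to1$, the measure $m'$ is concentrated on $K$, and $\int(|\eta_p|+\eta_p\cdot\hat x)\to0$. The first limit follows by the Cauchy--Schwarz inequality. The second follows from $|w-1|=w-1+2(1-w)_+$.

For $\zeta\in C_c^\infty(\R^n\setminus\{0\})$, testing with $\int_0^{|x|}\zeta(t\hat x)\d t$ now gives $\int\zeta|\eta_p|\to\int\zeta\d\tau[m']$. Since $\tau[m']$ has mass one, no mass is left at the origin.
\end{proof}

The lemma applies to $\xi_p$ with $w_p=|\nabla U_p|$. If $\mu_p\wto\delta_0$, it also applies to $\sigma_p$ with $w_p=|\nabla u_p|$, by \eqref{eq:powers}. For the rest of this section we fix a sequence along which $\omega_p\wto\omega$. With respect to the probability measures $|\nabla U_p|^p\d x/a_p$, we then have
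\begin{equation}\label{eq:inprob}
\nabla U_p+\hat x\to0\ \text{ in probability},\qquad\text{and the law of $\hat x$ converges to $\omega$.}
\end{equation}

We first bound $\lambda_p$ from above. The next lemma modifies $U_p$ so that it spends energy only in a given set of directions, and replaces its tip by a prescribed profile. For closed $I\subset\Sph$ put $h_I(x)=\max_{\nu\in I}\nu\cdot x$.

\begin{lemma}[Localized potentials]\label{lem:potential}
Let $I\subset\Sph$ be closed and nonempty, and let $L,\eps>0$. For large $p$ there is $v\in W^{1,p}_{\rm loc}(\R^n)$ with $v\le0$ on $\{x\in\partial\Omega:\hat x\in I\}$ and
\[
\int_\Omega|\nabla v|^p\le(\omega(I)+\eps)a_p,\qquad v(y/p)\ge1-\frac{h_I(y)+\eps}p\quad\text{for }|y|\le L .
\]
\end{lemma}

\begin{proof}
Choose a smooth $\zeta\ge0$ on $\Sph$ which vanishes on $I$ and satisfies $\int e^{-\zeta}\d\omega<\omega(I)+\eps$. Put $\Phi(x)=|x|\zeta(\hat x)$, $t=(\log p)^{-2}$ and
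\[
\tilde v=(1-t)U_p+t(1-h_I)+\Phi/p .
\]
If $x\in\partial\Omega$ and $\hat x\in I$, then $\tilde v(x)=t(1-|x|)\le0$.

Let $w=|\nabla U_p|$ and $e=\nabla U_p/w$. We have $|\nabla\tilde v|\le|(1-t)\nabla U_p+\nabla\Phi/p|+t$. Where $w\le1-2n\log p/p$, this gives $|\nabla\tilde v|^p\le Cp^{-n}=o(a_p)$. Elsewhere $t(1-w)\le o(1/p)$, and therefore
\[
|\nabla\tilde v|\le w+\frac{e\cdot\nabla\Phi+o(1)}p,\qquad|\nabla\tilde v|^p\le w^p\exp\Big(\frac{e\cdot\nabla\Phi+o(1)}w\Big),
\]
uniformly in $x$. Since $\hat x\cdot\nabla\Phi=\zeta(\hat x)$, property \eqref{eq:inprob} gives
\[
\int_\Omega|\nabla\tilde v|^p\le\Big(\int e^{-\zeta}\d\omega+o(1)\Big)a_p .
\]

It remains to correct $\tilde v$ near the origin. Put $r=(\log p)^3/p$, and consider the $1$-Lipschitz function
\[
P(x)=\max_{|y|\le L}\Big(1-\frac{h_I(y)+\eps}p-\Big|x-\frac yp\Big|\Big).
\]
Let $|x|=r$, and let $s$ be the Euclidean distance from $\hat x$ to $I$. Then $h_I(x)=r(1-s^2/2)$, and Lemma~\ref{lem:morrey} gives $U_p(x)\ge1-r-o(1/p)$. Also $|x-y/p|\ge r-\hat x\cdot y/p$ and $\hat x\cdot y-h_I(y)\le Ls$. Hence
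\[
\tilde v(x)\ge1-r+\frac{\frac12s^2\log p-o(1)}p,\qquad P(x)\le1-r+\frac{Ls-\eps}p .
\]
Thus $P<\tilde v$ on $\partial B_r$ for large $p$. Take $v=\max(\tilde v,P)$ in $B_r$ and $v=\tilde v$ elsewhere. This increases the energy by at most $|B_r|$, which is $o(a_p)$ by \eqref{eq:apriori}.
\end{proof}

\begin{proposition}[Upper bound for the eigenvalue]\label{prop:upper}
One has $\liminf p^na_p/\lambda_p^p\ge V(\omega)$.
\end{proposition}

\begin{proof}
Let $\int f\d\omega=1$ with $\psi_f$ finite, and fix $L,\eps>0$. The function $\varphi(\nu)=\max_{|y|\le L}(\nu\cdot y-\psi_f(y))$ is $L$-Lipschitz, and $e^\varphi\le f$ holds $\omega$-a.e. Cover $\Sph$ by finitely many closed sets $I_j$ of diameter at most $\eps/L$ whose overlaps are $\omega$-null. Choose $\nu_j\in I_j$ and put $b_j=e^{\varphi(\nu_j)}$. Then $\sum_jb_j\omega(I_j)\le e^\eps$.

Let $v_j$ be given by Lemma~\ref{lem:potential} for $I_j$, with a tolerance $\eps'\le\eps$ so small that $\sum_jb_j(\omega(I_j)+\eps')\le e^{2\eps}$. The function $v=(\min_jb_j^{1/p}v_j)_+$ vanishes on $\partial\Omega$ and satisfies $\int_\Omega|\nabla v|^p\le e^{2\eps}a_p$. For $|y|\le L$,
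\[
\liminf v(y/p)^p\ge\min_j\exp\big(\varphi(\nu_j)-\nu_j\cdot y-2\eps\big)\ge e^{-\psi_f(y)-2\eps}.
\]
Inserting $v$ into the Rayleigh quotient gives $\liminf p^na_p/\lambda_p^p\ge e^{-4\eps}\int_{B_L}e^{-\psi_f}$. Let $\eps\to0$ and $L\to\infty$, and take the supremum over $f$.
\end{proof}

The opposite bound is proved by duality. We test $u_p$ against the part of $\xi_p$ which leaves through a given piece of the boundary.

\begin{lemma}[Partial fluxes]\label{lem:subflow}
For every Borel set $S$ there is a measurable $\vartheta:\Omega\to[0,1]$ such that $-\div(\vartheta\xi_p)=\omega_p(S)\delta_0-\omega_p|_S$ in $\R^n$.
\end{lemma}

\begin{proof}
The distributions $-\div(\vartheta\xi_p)$ form a convex weak$^*$ compact set. If the claim fails, the Hahn--Banach theorem gives $\varphi\in C_c^\infty(\R^n)$ such that $\int\vartheta\xi_p\cdot\nabla\varphi<\int_S(\varphi(0)-\varphi)\d\omega_p$ for all $\vartheta$. But for $\vartheta=\mathbf 1_{\{\varphi<\varphi(0)\}}$ the left side equals
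\[
\int\xi_p\cdot\nabla\min(\varphi,\varphi(0))=\int(\varphi(0)-\varphi)_+\d\omega_p ,
\]
which is a contradiction.
\end{proof}

\begin{proposition}[Pointwise bound for the eigenfunction]\label{prop:lower}
Assume that $\omega$ surrounds the origin and that $\tau_p:=|\nabla u_p|^p\d x/E_p\wto\tau$. Then $\tau$ has no atoms. Define a measure on $K$ by
\[
m(S)=\tau(\{t\nu:0<t\le1,\ \nu\in S\}),
\]
and let $f$ be the density of its absolutely continuous part with respect to $\omega$. Put $\beta_p(y)=a_pu_p(y/p)^p/E_p$. Then there is $\delta>0$ such that, for large $p$,
\[
\beta_p(y)\le Ce^{-c|y|}\quad\text{for }|y|\le\delta p .
\]
Moreover, $\limsup\beta_p(y)\le e^{-\psi_f(y)}$ for all $y\in\R^n$.
\end{proposition}

\begin{proof}
Testing the equation with a truncation of $u_p$ and using \eqref{eq:powers} gives $\tau_p(\{s\le u_p\le s'\})\le(1+o(1))(s'-s)$ for $0\le s\le s'$. By Lemma~\ref{lem:morrey}, the oscillation of $u_p$ on a ball of radius $r$ is at most $2r+o(1)$. So $\tau$ has no atoms.

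Let $S$ be a closed ball with $\omega(S)>0$ and $\omega(\partial S)=0$, and let $b_S$ be the barycenter of $\omega|_S$. With $\vartheta$ from Lemma~\ref{lem:subflow}, put
\[
\eta_p=\frac{\vartheta\xi_p}{\omega_p(S)},\qquad e=\frac{\nabla U_p}{|\nabla U_p|},\qquad\pi_p=|\eta_p||\nabla U_p|\d x .
\]
Testing with $U_p$ shows that $\pi_p$ is a probability measure. Since $\vartheta\le1$,
\begin{equation}\label{eq:etaq}
|\eta_p|^q\d x\le(a_p\omega_p(S))^{1-q}\,\pi_p .
\end{equation}
By Lemma~\ref{lem:radial}, $\pi_p\wto\tau[\omega|_S/\omega(S)]$ and $\int|e+\hat x|\d\pi_p\to0$.

Let $T$ be the union of the segments $[0,\nu]$ with $\nu\in S\cap K$. Let $W:\R^n\to(0,1]$ be continuous with $W=1$ on $T$, and put $\chi=(1-|x|)_+$. Then
\begin{equation}\label{eq:twolimits}
\int(1-W)\d\pi_p\to0,\qquad\int(\nabla\chi\cdot e)\,e\d\pi_p\to-b_S .
\end{equation}
For $|y|\le p/2$ the map $\Psi(x)=x+\chi(x)y/p$ is bi-Lipschitz. It is the identity outside $B_1$, and its Jacobian is at least $1-|y|/p$. We test $\eta_p$ with $u_p\circ\Psi$ and use H\"older's inequality together with \eqref{eq:etaq}:
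\[
u_p(y/p)^p=\Big(\int(D\Psi\,\eta_p)\cdot\nabla u_p\circ\Psi\Big)^p
\le\frac{\int W\,|\nabla u_p\circ\Psi|^p}{a_p\omega_p(S)}\Big(\int W^{1-q}|D\Psi\,e|^q\d\pi_p\Big)^{p-1}.
\]
Since $q\le2$, we have on $\Omega$
\[
W^{1-q}|D\Psi\,e|^q\le1+\frac qp(\nabla\chi\cdot e)(y\cdot e)+\frac{|y|^2}{p^2}+\frac{C_W(1-W)}p .
\]
Using \eqref{eq:twolimits} and changing variables, we obtain
\begin{equation}\label{eq:key}
\omega_p(S)\,\beta_p(y)\le\exp\Big(-b_S\cdot y+\frac{|y|^2}p+o(1)(1+|y|)\Big)\int W\circ\Psi^{-1}\d\tau_p ,
\end{equation}
where $o(1)$ does not depend on $y$.

There are finitely many such balls whose barycenters $b_S$ surround the origin. Applying \eqref{eq:key} to them with $W=1$ gives the exponential bound.

For fixed $y$, let first $p\to\infty$ and then $W\downarrow\mathbf 1_T$. This gives
\[
\omega(S)e^{b_S\cdot y}\limsup\beta_p(y)\le\tau(T)=m(S\cap K).
\]
Now shrink $S$ to its center. The Besicovitch differentiation theorem yields $e^{\nu\cdot y}\limsup\beta_p(y)\le f(\nu)$ for $\omega$-a.e.\ $\nu$, which is the last claim.
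\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $V(\omega)=\infty$, then Proposition~\ref{prop:upper} proves \eqref{eq:main}. So let $\omega$ surround the origin, and pass to any subsequence along which $\rho_p\wto\rho$. Lemma~\ref{lem:radial} and \eqref{eq:powers} give $\sigma_p\wto-\hat x\,\tau[\rho]$ and $\tau_p\wto\tau[\rho]$. Hence $m=\rho$ in Proposition~\ref{prop:lower}. Let $f$ be the density defined there.

Since $\mu_p\wto\delta_0$, we have $\int_{B_{\delta p}}\beta_p=(1+o(1))p^na_p/\lambda_p^p$. Propositions~\ref{prop:upper} and~\ref{prop:lower} and Fatou's lemma give
\[
V(\omega)\le\liminf\frac{p^na_p}{\lambda_p^p}\le\limsup\frac{p^na_p}{\lambda_p^p}\le\int e^{-\psi_f}\le V(\omega)\int f\d\omega\le V(\omega).
\]
This proves \eqref{eq:main}. It also shows that $\rho=f\omega$ and that $f$ is the unique maximizer of \eqref{eq:V}.

By dominated convergence, $\int_{B_{\delta p}}(\beta_p-e^{-\psi_f})_+\to0$. Since the integrals converge as well, $\beta_p\mathbf 1_{B_{\delta p}}\to e^{-\psi_f}$ in $L^1$. By \eqref{eq:powers}, this is the claimed convergence of $\mu_p$. None of the limits depends on the subsequence.
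\end{proof}

\section{Role of the Boundary Curvature}\label{sec:curv}

Near a shortest segment, the energy of $U_p$ lives in a beam of width $p^{-1/2}$. At this scale the $p$-energy formally becomes an exponential functional of the kind studied by Evans \cite{Ev}. We use Gaussian beams whose width $\phi$ solves $\phi\phi''=-1$. A Gaussian ansatz of this type is familiar from equations with a logarithmic nonlinearity, see for instance \cite{CG}. The lower bound for the energy is an application of the length--area method.

\begin{lemma}[Beam profile]\label{lem:beam}
For every $\kappa<1$ there are $t_1\in(1,2)$ and a smooth function $A>0$ on $(0,t_1]$ such that $A$ and $D=-t^2A'/A$ have the following properties:
\begin{enumerate}
\item[(a)] $D(1)=1-\kappa$ and $D'=D^2/t^2+A^{-2}$;
\item[(b)] $c\le A^2\le C\log(3/t)$ and $cA^{-2}\le D/t\le CA^{-2}$;
\item[(c)] $(1-\kappa)A(1)^2+\int_0^1t^2A'^2\d t=1$;
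\item[(d)] $\sqrt{1-\kappa}\,\exp\int_0^1\log(tA)\d t=\gamma(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_1R(s_1)=\kappa$ and $H(s)=\int_s^\infty e^{-x^2/2}\d x$. Define $s=s(t)$ by $t=H(s)/H(s_1)$, which is possible up to some $t_1\in(1,2)$. The function $\phi=e^{-s^2/2}/H(s_1)$ satisfies $\phi'=s$ and $\phi\phi''=-1$. Put $A=\phi/t=1/R(s)$. Then
\[
D=t-t^2\phi'/\phi=t(1-sR(s))=-tR'(s),
\]
and (a) follows by differentiation.

For $s\ge s(t_1)$, both $R(s)^2$ and $-R'(s)$ are comparable to $(1+s^2)^{-1}$. Moreover, $1+s^2\le C\log(3/t)$. This proves (b). By (a), $(DA^2)'=1-t^2A'^2$, and integration gives (c). Finally,
\[
\int_0^1\log\phi\d t=-\log H(s_1)-\frac1{2H(s_1)}\int_{s_1}^\infty x^2e^{-x^2/2}\d x=-\log H(s_1)-\frac12-\frac{s_1}{2R(s_1)},
\]
which is (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curvature}]
Note that $\alpha_p(N)\ge cp^{-(n-1)/2}$. Pass to a sequence along which
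\[
\omega_p\wto\omega,\qquad\alpha_p/\alpha_p(N)\wto\bar\alpha,\qquad a_p/\alpha_p(N)\to a\in[0,\infty].
\]
Both $\omega$ and $\bar\alpha$ belong to $\calP(K)$. It suffices to prove $a\le1$ and $a\omega\ge\bar\alpha$.

\emph{Step 1: local coordinates.} Fix $\nu\in K$ and a small $\eps>0$. In the terms $C\eps$ below, $C$ depends on $\nu$ but not on $\eps$. Let $\kappa_1,\dots,\kappa_k$ be those principal curvatures at $\nu$ which are less than one. Put $l=n-1-k$ and $Q(z)=\sum_{j\le k}(1-\kappa_j)z_j^2$.

For small $\delta$ there is a $C^1$ chart $(z,w)\in B^k_{2\delta}\times B^l_{2\delta}$ of $\Sph$, centered at $\nu$, which distorts lengths by a factor of at most $1+\eps$ and in which
\begin{equation}\label{eq:chart}
g_0(w)+\tfrac12(1+\eps)Q(z)\le g(z,w)\le g_0(w)+\tfrac12(1+2\eps)Q(z).
\end{equation}
Here $g_0\ge0$ is of class $C^2$, with $g_0(0)=0$ and $|D^2g_0|\le\eps$.

To construct it, take normal coordinates along the principal directions and solve $\nabla_zg=0$ for $z=z_0(w)$. Then $z_0\in C^1$ and $Dz_0(0)=0$. The function $g_0(w)=g(z_0(w),w)$ has the $C^1$ gradient $\nabla_wg(z_0(w),w)$, and $D^2g_0(0)=0$. Now use $(1+\frac32\eps)^{-1/2}(z-z_0(w))$ as the new variable $z$. If $k=0$ or $l=0$, the corresponding variable is absent.

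In this chart $K\subset\{z=0\}$. Let $A_j,D_j$ be the profiles of Lemma~\ref{lem:beam} for $\kappa_j$. For open $O\subset B^l_\delta$ put
\[
J(t)=t^{n-1}\prod_{j\le k}A_j(t),\qquad j_0=\int_0^1\log J\d t,\qquad Z_p(O)=e^{j_0}\Big(\frac{2\pi}p\Big)^{k/2}\int_Oe^{-pg_0}\d w .
\]
By (d), $\Gamma(\nu)=e^{j_0}\prod_{j\le k}\sqrt{1-\kappa_j}$. For small $\delta$ and large $p$, the bounds \eqref{eq:chart} therefore give
\begin{equation}\label{eq:Z}
(1-C\eps)Z_p(O)\le\alpha_p(B^k_\delta\times O)\le(1+C\eps)Z_p(O).
\end{equation}

\emph{Step 2: a local competitor.} Let $F\subset B_\delta^l$ be compact, and let $O\supset F$ be open with $\overline O\subset B_\delta^l$. Choose a smooth $\chi\ge0$ on $\R^l$ which vanishes near $F$, is positive outside $O$, and has $C^2$ norm at most $\eps\delta$. Put $g_1=g_0+\chi$.

On the cone over $B_\delta^k\times B_\delta^l$ write $r=|x|$ and $t=re^{-g_1(w)}$. For $t\le1+\eps$ define
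\[
v=1-t+\frac{h(t)}p+\frac12\sum_jD_j(t)z_j^2,\qquad h(t)=\int_0^t(\log J-j_0).
\]
The $D_j'$ are bounded and $h'$ is bounded above. Hence $-v_t\ge1-\eps$ for small $\delta$ and large $p$. Since $h(1)=0$ and $D_j(1)=1-\kappa_j$, at $t=1+\frac12(1+\eps)Q(z)$ we have
\[
v=\Big(-\frac\eps2+O(\delta^2+p^{-1})\Big)Q(z)\le0 .
\]
So $v\le0$ at $t=1+\eps$, and we set $v=0$ for larger $t$. By \eqref{eq:chart}, also $v\le0$ at those points of the graph $r=e^g$ where $\chi(w)=0$.

For $t<1+\eps$,
\[
|\nabla v|^2\le e^{-2g_1}\Big(v_t^2+(1+\eps)^2\Big(\sum_j\frac{D_j^2z_j^2}{t^2}+v_t^2|\nabla g_1|^2\Big)\Big).
\]
We factor out $v_t^2$ and use $1+s\le e^s$. By (a), and since $D_j^2/t^2\le CA_j^{-2}$ by (b), we get
\[
|\nabla v|^p\le\frac{e^{j_0}}{J(t)}\exp\Big(-pg_1+p|\nabla g_1|^2-(1-C\eps)\frac p2\sum_j\frac{z_j^2}{A_j(t)^2}\Big).
\]
The volume element is at most $(1+C\eps)t^{n-1}\d t\d z\d w$, so the integration in $z$ cancels the factor $J(t)$.

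To remove the term $|\nabla g_1|^2$, consider the map $w\mapsto w-2\nabla g_1(w)$. It sends $B^l_\delta$ injectively into $B^l_{2\delta}$ and has Jacobian at least $1-C\eps$. By Taylor's formula, $g_1(w-2\nabla g_1)\le g_1-|\nabla g_1|^2$. Consequently,
\begin{equation}\label{eq:localupper}
\int|\nabla v_+|^p\le(1+C\eps)e^{j_0}\Big(\frac{2\pi}p\Big)^{k/2}\int_{B^l_{2\delta}}e^{-pg_1}\d w\le(1+C\eps)Z_p(O)+O(e^{-cp}).
\end{equation}

Finally we compare $v$ with the cone $v_0=1-(1-n\log p/p)r$. On the lateral boundary, either $|w|=\delta$ and $r-t\ge ct$, or $|z|=\delta$ and $\sum_jD_jz_j^2\ge ct/\log(3/t)$. Also $h(t)\ge-Ct\log(3/t)$. For large $p$ it follows that $v>v_0$ on the lateral boundary wherever $r\ge\frac12p^{-2}$. Where $r\le\frac12p^{-2}$, both $v$ and $v_0$ exceed $1-p^{-2}$.

\emph{Step 3: $a\le1$.} Given $\eps'>0$, cover $K$ by finitely many charts in which the errors $C\eps$ in \eqref{eq:Z} and \eqref{eq:localupper} are at most $\eps'$. Choose compact sets $S_i=\{0\}\times F_i$ in these charts which cover $K$ and have $\bar\alpha$-null overlaps. Let $v_i$, $i\ge1$, be the corresponding functions from Step~2, set to $+\infty$ outside their cones.

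By the last paragraph of Step~2, the function
\[
\big(\min\{1-p^{-2},v_0,v_1,v_2,\dots\}\big)_+
\]
is Lipschitz and equals $1-p^{-2}$ at the origin. For large $p$ it vanishes on $\partial\Omega$, because the boundary points with $v_0>0$ are close to $K$. Since $|\nabla v_0|^p\le p^{-n}=o(\alpha_p(N))$, we obtain
\[
a\le\frac{1+\eps'}{1-\eps'}\sum_i\bar\alpha(\{0\}\times\overline{O_i}).
\]
Letting $O_i\downarrow F_i$ and then $\eps'\to0$ gives $a\le1$.

\emph{Step 4: $a\omega\ge\bar\alpha$.} We work in one chart. Fix $t_0\in(0,1)$ and $L>0$. Let $\bar A_j$ equal $A_j$ on $[t_0,1]$ and be extended by constants. Put $\bar J=t^{n-1}\prod_j\bar A_j$. For $\zeta\in B^k_L$ and $w\in O$, consider the curve on which $w$ is constant and
\[
r=te^{g_0(w)},\quad z_j=\frac{\bar A_j(t)\zeta_j}{\sqrt p},\qquad0\le t\le T:=\exp\Big(\frac{1+2\eps}{2p}\sum_j(1-\kappa_j)A_j(1)^2\zeta_j^2\Big).
\]
It starts at the origin and meets $\partial\Omega$, by \eqref{eq:chart}. Its speed is at most
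\[
\ell(t)=e^{g_0(w)}\Big(1+\frac{(1+\eps)^2}{2p}\sum_jt^2\bar A_j'^2\zeta_j^2\Big).
\]
For almost every curve we therefore have $\int_0^T|\nabla U_p|\,\ell\d t\ge1$. H\"older's inequality, a first-order expansion in $1/p$, and (c) give
\begin{align*}
\int_0^T|\nabla U_p|^p\bar J\d t&\ge\Big(\int_0^T\ell^q\bar J^{-\frac1{p-1}}\d t\Big)^{1-p}\\
&\ge\exp\Big(-pg_0(w)-\frac{(1+\eps)^2}2|\zeta|^2+\int_0^1\log\bar J\d t-o(1)\Big),
\end{align*}
uniformly in $\zeta$ and $w$.

The map $(t,\zeta,w)\mapsto x$ is injective for $t>0$, and its Jacobian is at least $(1-C\eps)p^{-k/2}\bar J(t)$. We integrate in $\zeta$ and $w$, with $t_0$ small and $L$ large. For large $p$, the energy of $U_p$ in the cone over $B^k_\delta\times O$ is then at least $(1-C\eps)Z_p(O)$. By \eqref{eq:inprob} and \eqref{eq:Z},
\[
a\,\omega(\{0\}\times\overline O)\ge(1-C\eps)\,\bar\alpha(\{0\}\times O).
\]
Letting $O$ decrease to an arbitrary compact set shows that $a\omega\ge(1-C\eps)\bar\alpha$ near $\nu$. Since $\nu$ and $\eps$ were arbitrary, $a\omega\ge\bar\alpha$.
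\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:select}]
By Theorem~\ref{thm:curvature} and \eqref{eq:alpha}, the measures $p^{(n-1)/2}a_p\omega_p$ for the domain $\Omega-z_i$ converge to $\alpha^i$. Put $X_p=p^{(n+1)/2}/\lambda_p^p$. Proposition~\ref{prop:upper} gives $\liminf X_p\ge\max_iV(\alpha^i)$.

Pass to a sequence along which $\tau_p\wto\tau$. Let $m_i$ be the $\tau$-measure of the union of the shortest segments from $z_i$ to $\partial\Omega$. Segments from different incenters cannot overlap, since $d_\Omega$ decreases from $1$ at unit speed along each of them. They therefore meet in only finitely many points. As $\tau$ has no atoms, $\sum_im_i\le1$.

For small $\delta$, Proposition~\ref{prop:lower}, Fatou's lemma and \eqref{eq:powers} give
\[
\limsup X_p\frac{\int_{B_\delta(z_i)}u_p^p}{\int u_p^p}\le V(\alpha^i)\,m_i,\qquad\sum_i\frac{\int_{B_\delta(z_i)}u_p^p}{\int u_p^p}\to1 .
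\]
Hence $\limsup X_p\le\sum_iV(\alpha^i)m_i\le\max_iV(\alpha^i)$, which proves the asymptotic formula. It also forces $m_i=0$, and hence $\mu_p(B_\delta(z_i))\to0$, whenever $V(\alpha^i)$ is not maximal. If the maximizer is unique, Theorem~\ref{thm:main} applies to every sequence $p\to\infty$.
\end{proof}

\section{Convex Domains}\label{sec:convex}

For an ellipse or a rectangle, the contact set need not surround the incenter. On convex domains the exact order of the eigenvalue can still be deduced from Corollary~\ref{cor:select}.

\begin{theorem}[Rate of convergence]\label{thm:rate}
Let $\Omega$ be convex, with $r_\Omega=1$, $0\in\ridge$ and nondegenerate contact. Let $d$ be the dimension of the largest linear subspace $Y$ contained in the convex cone generated by $K$. Then $d\ge1$ and
\[
cp^{(d+1)/2}\le\lambda_p^p\le Cp^{(d+1)/2}.
\]
\end{theorem}

\begin{proof}
Since $0$ is an incenter, it lies in the convex hull of $K$. So $d\ge1$.

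\emph{Lower bound.} The set $K\cap Y$ positively spans $Y$. Hence $P=\{x\in Y:x\cdot\nu<1\text{ for all }\nu\in K\cap Y\}$ is a bounded polytope whose only incenter is $0$, and its contact set surrounds $0$ in $Y$. By convexity $\Omega\subset P\times Y^\perp$, and slicing gives $\lambda_p(\Omega)\ge\lambda_p(P)$. If $d\ge2$, apply Corollary~\ref{cor:select} to $P$. If $d=1$, use the classical value $\lambda_p(P)^p=(p-1)\big(\frac{\pi/p}{\sin(\pi/p)}\big)^p\ge p-1$.

\emph{Upper bound.} Choose $b\in(0,1)$ and $\eps>0$ such that $b/(1+\eps)$ exceeds all principal curvatures on $K$. For $\nu\in K$ write $x=t\nu+x'$ with $x'\perp\nu$. On the cylinder $\{-\eps/2\le t\le2,\ |x'|\le\delta\}$ put
\[
v_\nu=1-t-\frac{b|x'|^2}{2(t+\eps)} .
\]
For small $\delta$ we have $|\nabla v_\nu|^2\le1-c|x'|^2$. Extend $v_\nu$ by composing it with the nearest-point projection onto the cylinder. Outside the cylinder $|\nabla v_\nu|\le1-c$, and therefore $\int_\Omega|\nabla v_\nu|^p\le Cp^{-(n-1)/2}$. Moreover, $v_\nu\le0$ on $\partial\Omega$ near $\nu$.

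The rest of $\partial\Omega$ lies in $\{|x|\ge1+2c'\}$ for some $c'>0$. Put $v_0=(1+2c'-|x|)/(1+c')$ and $v=(\min\{v_0,v_\nu:\nu\in K\})_+$. Then $v$ vanishes on $\partial\Omega$ and has energy at most $Cp^{-(n-1)/2}$.

The cone $\mathcal C=\{x:x\cdot\nu\le0\text{ for all }\nu\in K\}$ spans $Y^\perp$. On the set $(\mathcal C\cap B_{1/\sqrt p})+B_{1/p}$ we have $v\ge1-C/p$, and this set has volume at least $cp^{-d-(n-d)/2}$. Inserting $v$ into the Rayleigh quotient completes the proof.
\end{proof}

Without nondegeneracy, the convergence in Corollary~\ref{cor:select} can fail.

\begin{theorem}[Non-convergence]\label{thm:counter}
There is a uniformly convex $C^\infty$ domain in $\R^2$ with a single incenter for which $\sigma_p$ has a continuum of weak$^*$ limit points as $p\to\infty$.
\end{theorem}

\begin{proof}
The function $k(\theta)=|\theta|(2+\sin\log|\theta|)$ is increasing and bi-Lipschitz on $[0,\infty)$. Choose a smooth, even, $\pi$-periodic function $\tilde g$ which is positive outside $\frac\pi2\mathbb Z$ and satisfies
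\[
\tilde g(\theta)=\exp(-\theta^{-2}),\qquad\tilde g(\tfrac\pi2+\theta)=\exp(-k(\theta)^{-2})\qquad\text{for small }\theta\ne0 .
\]
Put $g=\eps\tilde g$ and $\Omega=\{re^{i\theta}:r<e^{g(\theta)}\}$. For small $\eps$ this domain is smooth and uniformly convex, and $B_1\subset\Omega\subset(-1,1)^2$. So $0$ is its only incenter. The contact set is $\{\pm e_1,\pm e_2\}$, and the curvature there is one.

Let $\ell_p=(\log p)^{-1/2}$ and $\theta_p=k^{-1}(\ell_p)$, and fix $\delta>0$. Near $\pi/2$, the function $e^{-pg}$ tends uniformly to one where $k\le(1-\delta)\ell_p$. It is at most $\exp(-\eps p^c)$ where $k\ge(1+\delta)\ell_p$. Its integral near $\pi/2$ is therefore asymptotic to $2\theta_p$. In the same way, its integral near $0$ is asymptotic to $2\ell_p$.

The ratio $\ell_p/\theta_p=2+\sin\log\theta_p$ takes each value $A\in[1,3]$ along a sequence $p\to\infty$. By Theorem~\ref{thm:curvature}, along this sequence $\omega_p\wto\omega$, where $\omega$ is symmetric in both axes and $\omega(\{\pm e_1\})=A\,\omega(\{\pm e_2\})$.

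By uniqueness, the maximizer of \eqref{eq:V} takes one value $f_1$ at $\pm e_1$ and one value $f_2$ at $\pm e_2$. Thus $e^{-\psi}=\min(f_1e^{-|y_1|},f_2e^{-|y_2|})$. Put $s=\log(f_2/f_1)$. If $s\ge0$, then
\[
\int_{\{|y_2|<|y_1|+s\}}e^{-\psi}=4f_1(1+s),\qquad\int_{\{|y_2|>|y_1|+s\}}e^{-\psi}=4f_1 ,
\]
so \eqref{eq:moment} gives $1+s=Ae^{-s}$. If $s<0$, it would give $(1+|s|)^{-1}=Ae^{|s|}$, which is impossible. By Theorem~\ref{thm:main}, $\sigma_p\wto-\hat x\,\tau[\rho]$ along the sequence, where
\[
\rho(\{\pm e_1\})=\frac{1+s}{2+s},\qquad(1+s)e^s=A .
\]
Different values of $A$ give different limits.
\end{proof}

For $A>1$ this computation also shows that the selected flux $\rho$ differs from the limiting $p$-harmonic measure $\omega$.

\section{Summary and Outlook}\label{sec:outlook}

Two scales decide which calibration the $p$-Laplacian selects. At scale $p^{-1/2}$, the boundary assigns a conductance to each shortest segment, and $a_p\omega_p$ records these conductances. At scale $p^{-1}$, the eigenfunction distributes its energy among the segments so as to maximize its mass. This is problem \eqref{eq:V}, whose value gives the asymptotics of the eigenvalue and whose maximizer gives the calibration. The whole family converges in the situation of Corollary~\ref{cor:select}, but smoothness and convexity alone do not suffice.

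Three cases are not settled here.

First, if $\omega$ does not surround the incenter, Theorem~\ref{thm:main} only gives $\lambda_p^p=o(p^na_p)$. For an ellipse, Theorem~\ref{thm:rate} gives the order of $\lambda_p^p$ but not the constant. The mass should then spread over the width of the beams, so that the two scales interact.

Second, if the high ridge has positive dimension, as for a rectangle, the limit of $\mu_p$ should depend on the next term of the expansion.

Third, our results describe $u_p$ only at distance of order $1/p$ from the selected incenter. They do not decide whether the functions $u_p$ themselves converge on all of $\Omega$.

\begin{thebibliography}{99}

\bibitem{BD} J.~Benedikt and P.~Dr\'abek, Estimates of the principal eigenvalue of the $p$-Laplacian, \emph{J. Math. Anal. Appl.} 393 (2012).

\bibitem{BB} R.~J.~Berman and B.~Berndtsson, Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties, \emph{Ann. Fac. Sci. Toulouse Math.} 22 (2013).

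\bibitem{BBM} F.~Bozorgnia, M.~Bayrami-Aminlouee and K.~Mamayusupov, A quantitative convergence rate for torsional creep to the distance function as $p$ tends to infinity, arXiv:2609.06534.

\bibitem{BPZ} L.~Brasco, F.~Prinari and A.~C.~Zagati, Sobolev embeddings and distance functions, arXiv:2301.13026.

\bibitem{BK} L.~Bungert and Y.~Korolev, Eigenvalue problems in $L^\infty$: optimality conditions, duality, and relations with optimal transport, arXiv:2107.12117.

\bibitem{CG} R.~Carles and I.~Gallagher, Universal dynamics for the defocusing logarithmic Schr\"odinger equation, \emph{Duke Math. J.} 167 (2018).

\bibitem{CDJ} T.~Champion, L.~De Pascale and C.~Jimenez, The $\infty$-eigenvalue problem and a problem of optimal transportation, \emph{Commun. Appl. Anal.} 13 (2009); arXiv:0811.1934.

\bibitem{CK} D.~Cordero-Erausquin and B.~Klartag, Moment measures, \emph{J. Funct. Anal.} 268 (2015); arXiv:1304.0630.

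\bibitem{EP} G.~Ercole and G.~A.~Pereira, Asymptotics for the best Sobolev constants and their extremal functions, \emph{Math. Nachr.} 289 (2016).

\bibitem{Ev} L.~C.~Evans, Some new PDE methods for weak KAM theory, \emph{Calc. Var. Partial Differential Equations} 17 (2003).

\bibitem{HL} R.~Hynd and E.~Lindgren, Extremal functions for Morrey's inequality in convex domains, \emph{Math. Ann.} 375 (2019).

\bibitem{JLM} P.~Juutinen, P.~Lindqvist and J.~J.~Manfredi, The $\infty$-eigenvalue problem, \emph{Arch. Ration. Mech. Anal.} 148 (1999).

\bibitem{Ka} R.~Kajikiya, A priori estimate for the first eigenvalue of the $p$-Laplacian, \emph{Differential Integral Equations} 28 (2015).

\bibitem{Sm} S.~K.~Smirnov, Decomposition of solenoidal vector charges into elementary solenoids and the structure of normal one-dimensional currents, \emph{St. Petersburg Math. J.} 5 (1994).

\end{thebibliography}

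\end{document}
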